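\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fol}{\mathsf{Fol}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\LPB}{\mathsf{LPB}}
\newcommand{\Exc}{\mathsf{Exc}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\title[Extension of foliations and degree-two foliations]{A Lefschetz theorem for foliations, and degree-two foliations on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37F75, 32S65; Secondary: 14M10}
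\keywords{holomorphic foliations, complete intersections, extensions, polar varieties, irreducible components}

\begin{document}

\begin{abstract}
We prove that the Cerveau--Lins Neto classification holds on every smooth hypersurface of dimension at least five: the space of codimension-one foliations of degree two has six irreducible components. The main ingredient is an extension theorem in arbitrary degree and codimension. For a smooth hypersurface of dimension at least $q+3$ and degree at least $d+2$, it identifies the space of foliations of codimension $q$ and degree $d$ with that of the ambient projective space. A version for complete intersections is also proved. No assumption is made on the singularities of the foliations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X\subset\Pj^{n+s}$ be a smooth complex complete intersection of dimension $n\geq3$ and type $(e_1,\dots,e_s)$, with every $e_i\geq 2$. A \emph{foliation of codimension $q$ and degree $d$} on $X$ is given by a locally decomposable and integrable section of $\Omega^q_X(d+q+1)$ with no zeros in codimension one. These foliations form a quasi-projective variety $\Fol^q(X,d)$, which we take with its reduced structure. Two basic problems are to find its irreducible components, and to decide which of its points are restrictions of foliations on $\Pj^{n+s}$. The second problem was raised, for hypersurfaces, by Cerveau \cite[\S2.1]{Cer}.

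For $n\geq 3$, Jouanolou \cite{Jou} showed that $\Fol^1(\Pj^n,1)$ has two components. Cerveau and Lins Neto \cite{CLN} showed that $\Fol^1(\Pj^n,2)$ has six: four logarithmic components, the linear pullbacks from $\Pj^2$, and the exceptional component. For degree three, see \cite{CLP}.

Figueira \cite{Fig} proved that a codimension-one foliation of degree $d$ on a smooth hypersurface extends if $\deg(X)\geq 2d+2$. Perrella and Velazquez \cite{PV} obtained a criterion of the same order for ample divisors in other varieties, under a hypothesis on the singularities. Below this range, degree one was treated by Figueira, Kuster, Lizarbe and Muniz \cite{FKLM}. They extended Jouanolou's theorem to many complete intersections and to all smooth hypersurfaces other than the quadric threefold, where it fails \cite{LPT13}. They also began the study of degree two on quadrics. In higher codimension, extension was known for certain foliations of degree zero \cite[Proposition 3.18]{AD}, \cite[Theorem 3.4]{FKLM}, and for codimension-two distributions on hypersurfaces with $n\geq4$ and $\deg(X)\geq 2d+3$ \cite{Fig}.

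Our first result is the classification in degree two.

\begin{MainTheorem}\label{T:two}
Let $X$ be one of the following:
\begin{enumerate}
\item a smooth hypersurface of dimension $n\geq5$;
\item a smooth hypersurface of dimension four and degree at least four;
\item a smooth complete intersection of dimension $n\geq5$ with $e_i\geq4$ for all $i$.
\end{enumerate}
Then every codimension-one foliation of degree two on $X$ extends to the ambient projective space, and $\Fol^1(X,2)$ has exactly six irreducible components.
\end{MainTheorem}

It rests on a Lefschetz theorem for spaces of foliations of any degree and codimension.

\begin{MainTheorem}\label{T:ext}
Let $X\subset\Pj^{n+s}$ be a smooth complete intersection with $e_i\geq d+2$ for all $i$. Suppose that either
\begin{enumerate}
\item $n\geq qs+3$; or
\item $q=1$ and $n\geq d+3\geq4$.
\end{enumerate}
Then restriction is an isomorphism $\Fol^q(\Pj^{n+s},d)\to\Fol^q(X,d)$.
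\end{MainTheorem}

In codimension one, one can go a step further.

\begin{MainTheorem}\label{T:less}
Let $X$ be a smooth hypersurface of dimension $n\geq6$. Every codimension-one foliation $\F$ on $X$ with $\deg(\F)<\deg(X)$ extends to $\Pj^{n+1}$.
\end{MainTheorem}

Some condition on the dimension is necessary. Theorem \ref{T:less} fails for threefolds of every degree $e\geq2$, and the extension statement of Theorem \ref{T:two} fails for certain cubic threefolds; see \S\ref{S:three}. We do not decide whether Theorem \ref{T:two} holds for quadric and cubic fourfolds, nor whether the inequality in Theorem \ref{T:less} is optimal.

The bound $2d+2$ comes from asking that restriction be injective on the space of $3$-forms containing $\omega\wedge d\omega$. This injectivity is not available in our range. Instead, we evaluate the first-order obstruction to extending $\F$ on the polar varieties of $\F$. There it becomes a section of a negative bundle, so it vanishes when these varieties have positive dimension. In the limit case of Theorem \ref{T:less} the bundle is trivial, and we use their connectedness. This is close in spirit to the way Bogomolov and de Oliveira \cite{BdO} use the fibers of the tangent map to study symmetric differentials. The equations of integrability then vanish to second order along $X$, which forces them to vanish identically.

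For quadrics and cubics we follow \cite[\S6]{LPT13} and \cite[\S4]{FKLM} in reducing degree two to foliations of codimension two and degree at most one. On cubics, these extend by the case $q=2$ of Theorem \ref{T:ext}. On quadrics, we extend them by studying the differential of their Gauss map.

Section \ref{S:prelim} sets up notation and gives three elementary extension criteria. Theorems \ref{T:ext} and \ref{T:less} are proved in Section \ref{S:ext}. Section \ref{S:lines} treats quadrics and cubics. Section \ref{S:comp} contains the proof of Theorem \ref{T:two} and the three-dimensional examples.

\section{Foliations and their cones}\label{S:prelim}

Write $\Pj^N=\Pj(V)$, with $N=n+s$, and $X=\{f_1=\dots=f_s=0\}$. Put $e=\min e_i$. Let $Y\subset V\setminus\{0\}$ be the cone over $X$ and let $R$ be the radial vector field. A polynomial tensor on $V$ has \emph{degree} $m$ if its coefficients are homogeneous of degree $m$. We use freely that $X$ is simply connected and projectively normal, that $\OO_X(1)$ generates its Picard group, and that $H^i(X,\OO_X(m))=0$ for $0<i<n$ and all $m$.

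\subsection{Tensors on the cone}
The forms $df_i$ give an exact sequence of vector bundles
\[
0\longrightarrow \cN=\bigoplus_i\OO_X(1-e_i)\longrightarrow V^*\otimes\OO_X\longrightarrow E\longrightarrow0,
\qquad E_x=T_x^*Y .
\]

\begin{lemma}\label{L:lift}
If $j\leq n-1$, every section of $E^{\otimes j}(m)$ is induced by a polynomial tensor of degree $m$. In particular, it is zero if $m<0$.
\end{lemma}

\begin{proof}
The $j$-th tensor power of the complex $\cN\to V^*\otimes\OO_X$ is a resolution of $E^{\otimes j}$ of length $j$ by sums of line bundles. These have no cohomology in degrees $1,\dots,n-1$.
\end{proof}

We shall also use the following vanishing, see \cite[Lemma 5.17]{ACM}:
\begin{equation}\label{E:van}
H^0(X,\Omega^j_X(k))=0\qquad\text{for }1\leq j\leq n-1\text{ and }k\leq j .
\end{equation}

\begin{lemma}\label{L:tensor}
Let $a\in\{1,2\}$. Let $\Phi$ be a polynomial covariant $j$-tensor on $V$ of degree $m<a(e-1)$, with $j-a\leq n-1$. Suppose that $\Phi_x(v_1,\dots,v_j)=0$ whenever $x\in Y$ and fewer than $a$ of the $v_i$ lie outside $T_xY$. Then the coefficients of $\Phi$ lie in the ideal of $X$. If $a=1$, then $\Phi=0$.
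\end{lemma}

\begin{proof}
Let $F^i\subset (V^*)^{\otimes j}\otimes\OO_X$ be spanned by the products with at least $i$ factors in $\cN$. By hypothesis, $\Phi$ defines a section of $F^a(m)$. The quotient $F^i/F^{i+1}$ is a sum of copies of $\cN^{\otimes i}\otimes E^{\otimes(j-i)}$. For $i\geq a$, its twist by $\OO_X(m)$ has no sections by Lemma \ref{L:lift}. The last assertion follows from $m<e$.
\end{proof}

\subsection{Lifts}
Let $\F$ be a foliation of codimension $q\leq n-1$ and degree $d$, defined by $\omega\in H^0(X,\Omega^q_X(k))$, where $k=d+q+1$. We say that $\F$ \emph{extends} if $\omega$ is the restriction of a twisted form defining a foliation on $\Pj^N$. Thus an extension has the same degree as $\F$, and it is regular and transverse to $X$ along $X^\circ=X\setminus\sing(\F)$.

Regard $\omega$ as a form on $Y$ and put $\sigma=d\omega$, so that $i_R\sigma=k\omega$. Locally over $X^\circ$ we have $\omega=g\,du_1\wedge\dots\wedge du_q$. Hence $\sigma$ is decomposable, and it is nonzero over $X^\circ$. Its kernel
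\[
L_x=\ker\sigma_x\subset T_xY\subset V
\]
is an involutive distribution of rank $n-q$ that does not contain $R$. We view $L$ as a subbundle of $V\otimes\OO_{X^\circ}$. Then $L(1)\simeq T_\F|_{X^\circ}$.

A \emph{lift} of $\F$ is a closed polynomial $(q+1)$-form $\tau$ of degree $d$ on $V$ whose pullback to $Y$ is $\sigma$. Lifts exist: apply Lemma \ref{L:lift} to $\omega$ and differentiate.

\begin{lemma}\label{L:dec}
If $\F$ has a lift that is decomposable at every point of $V$, then $\F$ extends.
\end{lemma}

\begin{proof}
The kernel of a closed decomposable form $\tau$ is involutive. Since $\tau$ is homogeneous, $\ker\tau+\C R$ is also involutive. This distribution is defined by $i_R\tau/k$, which restricts to $\omega$. That form has no zeros in codimension one because $\omega$ has none.
\end{proof}

\subsection{Closed forms and subfoliations}
The next two lemmas use standard arguments; compare \cite[\S3]{FKLM} and \cite{PV}.

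\begin{lemma}\label{L:closed}
A codimension-one foliation on $X$ defined by a closed rational $1$-form without codimension-one zeros extends.
\end{lemma}

\begin{proof}
The closed form is $\omega/P$, where $P=\prod g_i^{m_i}$ has degree $k$ and the $g_i$ define distinct prime divisors. Since $H^1(X,\C)=0$,
\[
\frac{\omega}{P}=\sum\lambda_i\frac{dg_i}{g_i}+d\left(\frac{g}{\prod g_i^{m_i-1}}\right),
\]
with $\sum\lambda_i\deg g_i=0$ and $\deg g=\sum(m_i-1)\deg g_i$. Lift $g$ and the $g_i$ to polynomials, and multiply the right-hand side by $\prod g_i^{m_i}$. The result is an integrable section of $\Omega^1_{\Pj^N}(k)$ restricting to $\omega$.
\end{proof}

\begin{lemma}\label{L:sub}
Let $\G$ be a foliation on $X$ that extends.
\begin{enumerate}
\item Every codimension-one foliation $\F$ containing $\G$ extends.
\item For every rational first integral $\varphi$ of $\G$, there is a rational function $\tilde\varphi$ on $\Pj^N$ which, near each point of $X\setminus\sing(\G)$, is the pullback of $\varphi$ by a local holomorphic retraction onto $X$.
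\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde\G$ be an extension. Near a point of $X\setminus\sing(\G)$ there is a retraction onto $X$ preserving each local leaf of $\tilde\G$. The pullbacks of $\F$ and $\varphi$ do not depend on the choice of such a retraction. Hence they glue on a connected analytic neighborhood $U$ of $X\setminus\sing(\G)$.

The set $U$ contains a projective curve, so every meromorphic function on $U$ is rational \cite{Barth,HM}. This gives (2). Applied to the ratios of the coefficients of a local defining form, it shows that the pullback of $\F$ comes from a foliation on $\Pj^N$. That foliation is regular and transverse to $X$ along $X\setminus(\sing(\F)\cup\sing(\G))$, which gives (1).
\end{proof}

\section{Extension of foliations on complete intersections}\label{S:ext}

We call a lift $\tau$ \emph{adapted} if, for general $x\in Y$,
\begin{equation}\label{E:adapted}
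\tau_x(p,\xi_2,\dots,\xi_q,v)=0\qquad\text{for all }p\in L_x,\ \xi_i\in T_xY,\ v\in V .
\end{equation}
For $v\in T_xY$ this holds automatically. We first show that adapted lifts are decomposable, and then we produce them.

\subsection{Adapted lifts}

\begin{proposition}\label{P:second}
Suppose that either
\begin{enumerate}
\item $s=1$, $d\leq e-1$ and $n\geq q+3$; or
\item $d\leq e-2$ and $n\geq2q+2$.
\end{enumerate}
If $\F$ has an adapted lift $\tau$, then $\tau$ is decomposable and $\F$ extends.
\end{proposition}

\begin{proof}
Near a general point of $Y$, take analytic coordinates $(z,t_1,\dots,t_s)$ with $t_i=f_i$. Let $J$ be the two-sided ideal generated by the $t_i$ and $dt_i$ in the algebra of covariant tensors. Write
\[
\tau\equiv\sigma+\sum_i(dt_i\wedge\beta_i+t_i\gamma_i)\pmod{J^2},
\]
where $\beta_i$ and $\gamma_i$ are forms in the variables $z$. The equation $d\tau=0$ gives $\gamma_i=d\beta_i$. Thus a closed form restricting to $\sigma$ is determined modulo $J^2$ by the $\beta_i$.

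By \eqref{E:adapted}, each $\beta_i$ is a section of $\bigwedge^q(TY/L)^*$. Since $TY/L$ has rank $q+1$, there are local vector fields $\zeta_i$ on $Y$ with $\beta_i=i_{\zeta_i}\sigma$. Put $\rho(z,t)=z+\sum t_i\zeta_i(z)$. The form $\rho^*\sigma$ is closed and decomposable, and it has the same $\beta_i$ as $\tau$. Therefore
\begin{equation}\label{E:J2}
\tau\equiv\rho^*\sigma\pmod{J^2}.
\end{equation}

For vectors $u=(u_1,\dots,u_{q-1})$ and $v=(v_1,\dots,v_4)$, set
\[
\Pi(u,v)=(i_u\tau\wedge i_u\tau)(v_1,\dots,v_4).
\]
A form is decomposable if and only if all its contractions to $2$-forms are decomposable \cite{EM}. So we must show that $\Pi=0$. Polarizing in each $u_i$, we regard $\Pi$ as a $(2q+2)$-tensor of degree $2d$. It is a linear combination of permutations of $\tau\otimes\tau$, and the same combination vanishes for $\rho^*\sigma$. Hence $\Pi\in J^2$ by \eqref{E:J2}.

We claim that $\Pi=\sum f_i\Pi_i$ for polynomial tensors $\Pi_i$ of degree $2d-e_i$. In case (1), an alternating form in $J^2$ is divisible by $t_1$, so $\tau$ is decomposable at the points of $Y$. In case (2), apply Lemma \ref{L:tensor} with $a=2$. This proves the claim. In both cases $\deg\Pi_i\leq e-2$. Evaluating $\sum t_i\Pi_i\in J^2$ on the fields $\partial/\partial z_j$, we see that each $\Pi_i$ vanishes at $x\in Y$ when all its arguments lie in $T_xY$.

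In case (2), Lemma \ref{L:tensor} with $a=1$ now gives $\Pi_i=0$. In case (1), write $f=f_1$ and fix $q+3$ general vectors $(u,v)$. The polynomial $\Pi_1(u,v)$ vanishes on
\[
\{f=\partial_{u_1}f=\dots=\partial_{u_{q-1}}f=\partial_{v_1}f=\dots=\partial_{v_4}f=0\}\subset\Pj^{n+1}.
\]
The partial derivatives of $f$ have no common zero. By Bertini's theorem, this scheme is a smooth complete intersection of dimension $n-q-3\geq0$. Its ideal contains no nonzero form of degree less than $e-1$, so $\Pi_1=0$. We conclude by Lemma \ref{L:dec}.
\end{proof}

\subsection{Polar varieties}
Let $G=\Gr(q,V)$. For a $q$-plane $P\subset V$, the covector $i_P\tau_x\in V^*$ is defined up to a scalar. It gives a section of $V^*\otimes\OO_X(d)\boxtimes\OO_G(1)$ on $X\times G$.

\begin{lemma}\label{L:polar}
Suppose that $d\leq e-2$. Let $I\subset X\times G$ be a closed irreducible subvariety with $\dim I>\dim G$. If $i_P\tau_x$ annihilates $T_xY$ for all $(x,P)\in I$, then $i_P\tau_x=0$ on $I$.
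\end{lemma}

\begin{proof}
Every point of $I$ lies on a positive-dimensional component of a fiber of $I\to G$. On this projective subvariety of $X$, the covector $i_P\tau$ is a section of $\cN(d)=\bigoplus\OO(d+1-e_i)$. All the summands are negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}]
Let $\F\in\Fol^q(X,d)$ and let $\tau$ be a lift. We show that $\tau$ is adapted.

Suppose that $n\geq qs+3$. Let $I$ be the closure of
\[
\{(x,P)\in X^\circ\times G\mid P\subset T_xY,\ P\cap L_x\neq0\}.
\]
For fixed $x$, the first condition has codimension $qs$ in $G$. Since $L_x$ has codimension $q+1$ in $T_xY$, the second defines a Schubert variety of codimension two in $\Gr(q,T_xY)$. So $I$ is irreducible and
\[
\dim I-\dim G=n-qs-2>0 .
\]
On $I$ we have $i_P\sigma_x=0$. Lemma \ref{L:polar} gives $i_P\tau_x=0$, which is \eqref{E:adapted}.

Suppose now that $q=1$ and $n\geq d+3$. For $p\in L_x$, write $i_p\tau=\sum\theta_i(p)df_i$. Let $r$ be the generic rank of $(\theta_1,\dots,\theta_s)\colon L_x\to\C^s$. We must show that $r=0$. Choose local sections $v_i$ of $V\otimes\OO_X(1-e_i)$ with $df_j(v_i)=\delta_{ij}$, and put
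\begin{equation}\label{E:eta}
\eta_i=-(i_{v_i}\tau)|_{TY}.
\end{equation}
This is a local section of $E(d+1-e_i)$ whose restriction to $L$ is $\theta_i$. Another choice of $v_i$ changes it by $i_\xi\sigma$, with $\xi$ tangent to $Y$, and $\sigma\wedge i_\xi\sigma=0$.

If $r\geq n-2$, then some product $\sigma\wedge\eta_{i_1}\wedge\dots\wedge\eta_{i_{n-2}}$ is a nonzero global section of $(\bigwedge^nE)(m)$, with $m\leq d-(n-2)<0$. Its kernel at a general point lies in $L$, so its contraction with $R$ is a nonzero section of $\Omega_X^{n-1}(m+n)$. This contradicts \eqref{E:van}. Hence $r\leq n-3$.

For general $x$, the pairing $\tau_x\colon V\times T_xY\to\C$ has rank $r+2$. Its left kernel $L'_x\subset V$ contains $L_x$. The closure of $\{(x,[p])\mid x\text{ general},\ p\in L'_x\}$ is irreducible of dimension $n+N-r-2>N$. By Lemma \ref{L:polar}, $i_p\tau_x=0$ for all $p\in L'_x$, so $r=0$.

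In all cases one of the hypotheses of Proposition \ref{P:second} holds, and $\F$ extends.

It remains to consider the restriction map $H^0(\Pj^N,\Omega^q_{\Pj^N}(k))\to H^0(X,\Omega^q_X(k))$. It is surjective for every $k>0$: if $\alpha$ is a polynomial form inducing $\omega$, then so is $i_Rd\alpha/k$. For $k=d+q+1$ it is injective, by Lemma \ref{L:tensor} applied to the differential of an element of the kernel. Finally, suppose that the restriction of $\tilde\omega$ factors as $g\omega'$ with $\deg g>0$. Lifting $g$ and $\omega'$ and using injectivity, we see that $\tilde\omega$ vanishes on a hypersurface. Thus this linear isomorphism identifies the two spaces of foliations.
\end{proof}

\subsection{The limit case}

\begin{proof}[Proof of Theorem \ref{T:less}]
By Theorem \ref{T:ext} we may assume that $d=e-1$. Write $X=\{f=0\}$, choose a lift $\tau$, and consider the closed set
\[
Z=\{(x,[p])\in X\times\Pj(V)\mid df_x(p)=0,\ i_p\tau_x\in\C\,df_x\}.
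\]
On $Z$ we have $i_p\tau=\theta\,df$, where $\theta$ is a section of the pullback of $\OO_{\Pj(V)}(1)$. So $\theta(\cdot,p)$ is locally constant on each fiber $Z_p\subset X$. Let $I\subset Z$ be the closure of $\Pj(L)$. It has dimension $2n-2$.

It suffices to find $\lambda\in V^*$ with $\theta=\lambda(p)$ on $I$. Indeed, $\tau+df\wedge\lambda$ is then an adapted lift, and Proposition \ref{P:second}(1) applies.

For general $p$, the set $Z_p$ lies in $S_p=\{f=\partial_pf=0\}$, a smooth complete intersection of dimension $n-1\geq5$. There are two cases.

\smallskip
\noindent\textbf{Case 1:} \emph{$\dim Z_p\geq n-3$ for general $p$.} Choose a closed irreducible $I'\subset Z$ of dimension at least $2n-2$ dominating $\Pj(V)$. Take $I'=I$ if $I$ is dominant. By the Lefschetz theorem, $H^2(S_p,\mathbb Q)$ and $H^4(S_p,\mathbb Q)$ are generated by powers of the hyperplane class. Hence any two subvarieties of $S_p$ of codimension at most two meet, and the general fiber of $I'\to\Pj(V)$ is connected. By Stein factorization, $\theta|_{I'}$ is the pullback of a linear form $\lambda$.

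If $I$ is not dominant, every component of a nonempty fiber $I_p$ has dimension at least $n-2$. It meets $I'_p$ in $\Pj^{n+1}$, because $(n-2)+(n-3)\geq n+1$. So $\theta=\lambda$ on $I$ as well.

\smallskip
\noindent\textbf{Case 2:} \emph{$Z_p$ has codimension at least three in $S_p$ for general $p$.} Let $\mathcal C\subset E$ be the kernel of the wedge product with $\sigma$. It is reflexive of rank two, with determinant $\OO_X(1-e)$. On $S_p\setminus Z_p$, the form $i_p\sigma$ is a nowhere vanishing section of $\mathcal C(e-1)$. Hence $\mathcal C$ is there an extension of $\OO$ by $\OO(1-e)$. This extension splits, since
\[
H^1(S_p\setminus Z_p,\OO(1-e))=H^1(S_p,\OO(1-e))=0 .
\]
For general $p$ the sheaf $\mathcal C|_{S_p}$ is reflexive, so it is isomorphic to $\OO\oplus\OO(1-e)$. Therefore $H^1(X,\mathcal C(j-e+1))\to H^1(X,\mathcal C(j))$ is surjective for every $j$. These groups vanish for $j\ll0$ because $\mathcal C$ is reflexive. Thus $H^1(X,\mathcal C)=0$.

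The local forms \eqref{E:eta} define a global section of $E/\mathcal C$ whose restriction to $L$ is $\theta$. It lifts to a section of $E$, and then to some $\lambda\in V^*$ by Lemma \ref{L:lift}.
\end{proof}

\section{Structure of foliations on quadrics and cubics}\label{S:lines}

\subsection{The differential of the Gauss map}
Let $X=\{f=0\}$ be a hypersurface, and let $\F$ have codimension $q$ and degree $d$. Write $g$ for the $V^*$-valued function $x\mapsto df_x$ on $Y$. Let $W\subset V^*\otimes\OO_{X^\circ}$ be the annihilator of $L$. It has rank $q+2$ and contains $g$. Its determinant is generated by $df\wedge\tau$, so $\det W=\OO(1-e-d)$.

Fix a general $x\in Y$, put $T=T_xY/\C x$, and regard $L_x$ as a subspace of $T$. The Hessian of $f$ induces a nondegenerate symmetric form $b$ on $T$, since the Gauss map of $X$ is finite. For $y\in T$, define
\[
\kappa_y\colon W_x\longrightarrow V^*/W_x=L_x^*,\qquad \kappa_y(w)=(\partial_yw)|_{L_x},
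\]
where $w$ is extended to a local section of $W$. We have
\begin{equation}\label{E:kappa}
\kappa_y(g)=\bar y:=b(y,\cdot)|_{L_x},\qquad
\kappa_y(w)(y')=\kappa_{y'}(w)(y)\quad\text{for }y,y'\in L_x .
\end{equation}
The second identity expresses the involutivity of $L$. Note that $y\mapsto\bar y$ is surjective.

\begin{lemma}\label{L:rankone}
Suppose that $n-q\geq2$. Suppose also that, for general $x$ and all $w\in W_x$, the map $y\mapsto\kappa_y(w)$ is a scalar multiple of $y\mapsto\bar y$. Then $d=0$.
\end{lemma}

\begin{proof}
Generically $W=W_0\oplus\C g$, where $W_0$ is the common kernel of the $\kappa_y$. For a local section $w$ of $W_0$, write $dw\equiv\alpha g\pmod{W_0}$ with $\alpha$ a $1$-form. Differentiating and reducing modulo $W$ gives $\alpha\wedge\kappa(g)=0$. The $L^*$-valued $1$-form $\kappa(g)$ has at least two independent components, so $\alpha=0$. Thus $W_0$ is a constant subspace of $V^*$. In suitable linear coordinates $\sigma=h\,dx_0\wedge\dots\wedge dx_q$, where $h$ is a rational section of $\OO_X(d)$ with no zero divisor. Hence $d\leq0$, and $d=0$ by \eqref{E:van}.
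\end{proof}

\subsection{Degree-one foliations on quadrics}
The case $q=1$ of the next result is contained in \cite{FKLM}; we need $q=2$. Step 2 below is an instance of the description of spaces of matrices of rank at most two, see \cite{EH}.

\begin{proposition}\label{P:quadric}
Let $X$ be a smooth quadric of dimension $n\geq5$. Every foliation of degree one and codimension $q\leq n-3$ on $X$ extends.
\end{proposition}

\begin{proof}
A general line $\ell\subset X$ lies in $X^\circ$, and $W|_\ell$ is a subbundle of degree $-2$ of a trivial bundle. So it contains a constant subspace of dimension at least $q$. This subspace is killed by $\kappa_y$ when $y$ is tangent to $\ell$. Thus, at a general point $x$, we have $\rk\kappa_y\leq2$ whenever $b(y,y)=0$.

\smallskip
\noindent\textbf{Step 1:} \emph{$\rk\kappa_y\leq2$ for all $y\in T$.} Suppose not. Choose three-dimensional subspaces $W'\subset W_x$ and $L'\subset L_x$, with $g\in W'$, such that the matrix $M(y)$ of the pairing $\kappa_y\colon W'\times L'\to\C$ has nonzero determinant. This determinant is a cubic divisible by $b(y,y)$. It is not divisible by $b(y,y)^2$, so $M(y)$ has rank two at a general point of the quadric $b(y,y)=0$.

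The coordinate ring of this quadric is factorial, since $n\geq5$. Over it, the adjugate of $M$ is the product of a column and a row whose degrees add up to two. Neither is constant, since a constant kernel vector on the quadric would be a kernel vector on all of $T$. Hence there are a nonzero linear map $p\colon T\to L'$ and a linear form $\mu$ on $W'$ with
\begin{equation}\label{E:p}
\kappa_y(w)(p(y))=\mu(w)\,b(y,y)\qquad(y\in T,\ w\in W').
\end{equation}
We have $\mu\neq0$ because $\det M\neq0$. A quadratic form of rank at least five does not lie in the ideal of two linear forms, so $p$ has rank three.

Take $w=g$ in \eqref{E:p} and put $m=\mu(g)$. Then the endomorphism $p-m\,\mathrm{id}$ of $T$ is skew with respect to $b$. As $p$ has odd rank, $m\neq0$. The spectrum of $p$ is symmetric about $m$, and $0$ occurs at least $n-3\geq2$ times. So $2m$ occurs at least twice. Since $p$ has trace $nm$ and image $L'$, the eigenvalues of $p|_{L'}$ are
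\begin{equation}\label{E:eigen}
2m,\quad2m,\quad(n-4)m .
\end{equation}

Now take $0\neq w\in\ker\mu$. Then \eqref{E:p} is a nonzero linear syzygy among the three components of $p$. Hence $\kappa_y(w)|_{L'}=\psi(p(y),\cdot)$ for a nonzero skew form $\psi$ on $L'$. The symmetry in \eqref{E:kappa} gives
\[
\psi(p(y),y')+\psi(y,p(y'))=0\qquad(y,y'\in L').
\]
So two of the three eigenvalues of $p|_{L'}$ add up to zero. This contradicts \eqref{E:eigen}.

\smallskip
\noindent\textbf{Step 2:} \emph{a normal form for $\kappa$.} Since $\dim L_x\geq3$, the Koszul complex of $\bar y$ is exact on $\bigwedge^1L_x^*$ and $\bigwedge^2L_x^*$. The quadratic bivectors $\bar y\wedge\kappa_y(w)$ are therefore not all zero, by Lemma \ref{L:rankone}. By Step 1 they are polynomial multiples $\beta_w(y)\varpi(y)$ of a single bivector $\varpi$ with coprime coefficients. From $\bar y\wedge\varpi=0$ we get $\varpi=\bar y\wedge\nu$, and then
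\[
\kappa_y(w)=c(w)\,\bar y+\beta_w(y)\,\nu(y),\qquad \deg\beta_w+\deg\nu=1,
\]
for some $c\in W_x^*$ with $c(g)=1$. Put $W_0=\ker c$. For general isotropic $y$,
\[
\ker\kappa_y=\{w\in W_0\mid\beta_w(y)=0\}
\]
has dimension $q$. Hence it is the constant subspace of $W|_\ell$, where $\ell$ is the line through $x$ with direction $y$.

\smallskip
\noindent\textbf{Step 3:} \emph{$\sigma$ is induced by a decomposable form $\tau'$ of degree one on $V$.} Suppose first that the $\beta_w$ span a one-dimensional space. Then $K_x=\ker\kappa_y$ does not depend on the general isotropic vector $y$. The map $x\mapsto K_x$ is constant along general lines, and their directions span $T$. So it is constant, say $K=\langle dx_1,\dots,dx_q\rangle$. Outside the set $\{g\in K\}$, which has codimension at least four in $X$, we can write $\sigma=dx_1\wedge\dots\wedge dx_q\wedge\alpha$ with $\alpha$ a section of $(E/K)(1)$. On this open set $H^1(\OO(1))=0$, so $\alpha$ lifts to a section of $E(1)$. That section extends to $X$, and by Lemma \ref{L:lift} it comes from a $1$-form of degree one. This gives $\tau'$.

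In the remaining case the $\beta_w$ are linear forms, two of them are independent, and $\nu$ does not depend on $y$. Let $x$ vary, and lift $\nu$ to a local $V^*$-valued function. For sections $w$ of $W_0$ we have
\[
dw\equiv\alpha_w\,g+\beta_w\,\nu\pmod{W_0},
\]
where the $1$-forms $\alpha_w$ depend linearly on the value of $w$. If $y$ is a general isotropic vector and $w\in\ker\kappa_y$, then the constant covector $w$ stays in $W_0$ along $\ell$. So $\beta_w(y)=0$ implies $\alpha_w(y)=0$. The quadratic forms $\alpha_w\beta_{w'}-\alpha_{w'}\beta_w$ thus vanish on the quadric $b(y,y)=0$. They have rank at most four, so they are zero. It follows that $\alpha_w=h\beta_w$ for a function $h$ independent of $w$.

Replace $\nu$ by $\nu+hg$ and put $U=W_0\oplus\C\nu$. Differentiating $dw\equiv\beta_w\nu\pmod{W_0}$ gives $\beta_w\wedge d\nu\equiv0\pmod U$. Two of the $\beta_w$ are independent, so $d\nu\equiv0\pmod U$. Hence $U$ is a constant subspace of dimension $q+2$. Outside the set $\{g\in U\}$, which has codimension at least two in $X$, the form $\sigma$ is a section of $\bigwedge^{q+1}U\otimes\OO(1)$. This section extends to $X$ and gives $\tau'$, as every element of $\bigwedge^{q+1}U$ is decomposable.

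\smallskip
In both cases $d\tau'$ is a constant $(q+2)$-form whose pullback to $Y$ vanishes. It is zero by Lemma \ref{L:tensor}. So $\tau'$ is a decomposable lift, and Lemma \ref{L:dec} applies.
\end{proof}

\subsection{Foliations of degree two}
We use two known facts about a codimension-one foliation $\F$ of degree $d$ on a smooth complete intersection $X$.

\begin{enumerate}
\item[(a)] If $\F$ is algebraically integrable, then it is defined by a closed rational $1$-form without codimension-one zeros, or it contains a codimension-two foliation of degree at most $d-1$. See \cite[\S3]{LPT13} and the proof of \cite[Corollary 2.3]{FKLM}.
\item[(b)] Suppose that $X$ is covered by lines and $\F$ is not algebraically integrable. Then $\F$ is defined by a closed rational $1$-form without codimension-one zeros, or it contains an algebraically integrable foliation $\G$ with $H^0(T_\G|_\ell)=H^0(T_\F|_\ell)$ for a general line $\ell$ of a covering family. This is \cite[Theorem C and Proposition 4.10]{LPT20}, as applied in \cite[\S4]{FKLM}. The transversality hypothesis of that theorem holds because $\F$ has finitely many invariant hypersurfaces, all of them ample.
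\end{enumerate}

For quadrics, the following statement is contained in \cite[Corollary 4.10]{FKLM}. For cubics there is one more splitting type to exclude.

\begin{proposition}\label{P:structure}
Let $X$ be a smooth quadric or cubic of dimension $n\geq5$, and let $\F$ be a codimension-one foliation of degree two on $X$. Then
\begin{enumerate}
\item $\F$ is defined by a closed rational $1$-form without codimension-one zeros; or
\item $\F$ contains a foliation of codimension two and degree at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
By (a) and (b), we may assume that there is a foliation $\G\subsetneq\F$ as in (b). The lines through a general point of $X$ are parametrized by a smooth connected complete intersection $\Gamma\subset\Pj(T)$, of type $(2)$ or $(2,3)$. Their directions span $T$. So a general line $\ell$ is not tangent to $\F$, and it avoids $\sing(\F)\cup\sing(\G)$. We obtain an inclusion
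\[
T_\F|_\ell\subset N_{\ell/X}\simeq\OO(1)^{\oplus n-e}\oplus\OO^{\oplus e-1}
\]
whose cokernel has length two.

The subbundle $T_\G|_\ell$ contains the nonnegative part of $T_\F|_\ell$. Since $\G\neq\F$, the latter bundle has a negative summand. If it has only one, then $\G$ has codimension two and $c_1(T_\G)>c_1(T_\F)$. Hence $c_1(N_\G)\leq3$, and $\G$ has degree zero.

Otherwise $X$ is a cubic and $T_\F|_\ell\simeq\OO(1)^{\oplus n-3}\oplus\OO(-1)^{\oplus2}$. We show that this is impossible. The bundle $L|_\ell\simeq T_\F(-1)|_\ell$ contains a constant subspace $\Lambda$ of dimension $n-3$. Identify $T$ with a complement of $\C x$ in $T_xY$ containing $L_x$, so that $\Gamma=\{b(y,y)=f(y)=0\}$. Let $y\in T$ be the direction of $\ell$. Every $\kappa_y(w)$ annihilates $\Lambda$. Since $df_{x+ty}$ annihilates $\Lambda$ for all $t$, so do $\bar y$ and $df_y$. Thus $\kappa_y(w)$, $\bar y$ and $df_y|_{L_x}$ lie in the two-dimensional space $\Lambda^\perp\subset L_x^*$.

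The covectors $\bar y$ and $df_y|_{L_x}$ define a map
\[
\OO_\Gamma(-1)\oplus\OO_\Gamma(-2)\longrightarrow L_x^*\otimes\OO_\Gamma .
\]
It is injective on fibers except where the hyperplane $\Pj(L_x)$ is tangent to $\Gamma$. That is a finite set, because $\Gamma$ is a smooth nondegenerate complete intersection. Outside this set, $y\mapsto\kappa_y(w)$ is a section of $\OO_\Gamma\oplus\OO_\Gamma(-1)$. As $\dim\Gamma\geq2$, it is a constant multiple of $\bar y$. This contradicts Lemma \ref{L:rankone}.
\end{proof}

\section{Irreducible components in degree two}\label{S:comp}

\subsection{The six components}
Restrict to $X$ those members of the six components of $\Fol^1(\Pj^N,2)$ that acquire no zeros in codimension one, and take closures. This gives six irreducible closed subsets of $\Fol^1(X,2)$:
\begin{equation}\label{E:six}
\begin{gathered}
\Log(X;1,1,1,1),\quad\Log(X;1,1,2),\quad\Log(X;1,3),\quad\Log(X;2,2),\\
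\LPB(X),\quad\Exc(X).
\end{gathered}
\end{equation}
The general member of $\Log(X;d_1,\dots,d_r)$ is defined by $\sum\lambda_i\,dg_i/g_i$, with $\deg g_i=d_i$. The set $\LPB(X)$ consists of linear pullbacks from $\Pj^2$. The general member of $\Exc(X)$ is a linear pullback of the foliation on $\Pj^3$ defined by
\[
\frac{2A\,dB-3B\,dA}{x_0},\qquad A=2x_0x_2-x_1^2,\quad B=3x_0^2x_3-3x_0x_1x_2+x_1^3 .
\]
Here $x_0^2$ divides $A^3+B^2$, and the singular set contains a twisted cubic.

\begin{proof}[Proof of Theorem \ref{T:two}]
If $e\geq4$, the result follows from Theorem \ref{T:ext} and \cite{CLN}. So let $X$ be a quadric or a cubic of dimension $n\geq5$, and let $\F\in\Fol^1(X,2)$.

In case (1) of Proposition \ref{P:structure}, $\F$ extends by Lemma \ref{L:closed}. In case (2), $\F$ contains a codimension-two foliation $\G$ of degree at most one. If $X$ is a cubic or $\deg\G=0$, then $\G$ extends by Theorem \ref{T:ext} with $q=2$. Otherwise $\G$ extends by Proposition \ref{P:quadric}. By Lemma \ref{L:sub}, $\F$ extends.

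By \cite{CLN}, $\Fol^1(X,2)$ is therefore the union of the sets \eqref{E:six}. It remains to check that none of them is contained in another.

The four logarithmic sets are irreducible components, by the stability theorems of \cite{Calvo,GL}; see \cite[\S2.2]{FKLM}. They are distinct, since their very general members have $4$, $2$, $1$ and $0$ invariant hyperplane sections, respectively.

Having an invariant divisor of degree at most two is a closed condition. It holds on the five sets other than $\LPB(X)$. A very general degree-two foliation on $\Pj^2$ has no invariant algebraic curve \cite{Jou}, and its pullback to $X$ has no invariant divisor. Hence $\LPB(X)$ is a component.

Finally, let $\omega$ define the member of $\Exc(X)$ given by a general projection to $\Pj^3$. By the theorems of Bertini and Kleiman, $A$ and $B$ define prime divisors on $X$, and the preimage of the twisted cubic is irreducible of codimension two and degree $3e$.

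The critical set of a linear projection $X\dashrightarrow\Pj^2$ has dimension at most two, since the Gauss map of $X$ is finite. So, for a member of $\LPB(X)$, every codimension-two component of the singular set lies in a linear section of codimension two. It has degree at most $e$. Thus $[\omega]\notin\LPB(X)$.

The existence of a nonzero $P\in H^0(X,\OO_X(4))$ with $\omega/P$ closed is a closed condition, and it holds on the logarithmic components. Suppose that our $\omega$ satisfies it. Since $A$ and $B$ are prime and $\gcd(2,3)=1$, the function $A^3/B^2$ generates the field of rational first integrals. Hence
\[
P=\frac{AB}{x_0}\,\phi\!\left(\frac{A^3}{B^2}\right)
\]
for a nonzero rational function $\phi$ on $\Pj^1$. As $P$ has no poles, $\phi$ has no poles and vanishes at $-1$. This is absurd. So $\Exc(X)$ is the sixth component.
\end{proof}

\subsection{Threefolds}\label{S:three}
The quadric threefold carries a degree-one foliation that does not extend \cite{LPT13,Fig}. The following examples are modeled on it and on the exceptional foliation.

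\begin{proposition}\label{P:three}
Let $e\geq3$, let $u,u'$ be general forms of degree $e-1$ on $\Pj^4$, and let
\[
X=\{x_2^e=x_1u+x_0u'\}.
\]
Then $X$ is smooth and carries a codimension-one foliation of degree less than $e$ that does not extend. For $e=3$, this foliation has degree two and lies in none of the sets \eqref{E:six}.
\end{proposition}

\begin{proof}
By Bertini's theorem, $X$ is smooth outside the line $x_0=x_1=x_2=0$. It is smooth along that line because $u$ and $u'$ have no common zero there.

Put $m=2e-1$, $c_i=\binom{m/2}{i}$, and
\[
Q=x_1^2+x_0x_2,\qquad P=\sum_{i=0}^{e-1}c_i\,x_1^{m-2i}(x_0x_2)^i+c_e\,x_0^eu .
\]
The quadric $Q$ defines a prime divisor on $X$. For general $u,u'$, the form $P$ does not vanish on it. Indeed, given a point with $Q=0$ and $x_0\neq0$, one can choose $u$ so that $P\neq0$ there, and then $u'$ so that the point lies on $X$. Let $\F$ be the foliation with first integral $\varphi=P^2/Q^m$.

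Consider the expansion $Q^{m/2}=\sum_{i\geq0}c_ix_1^{m-2i}(x_0x_2)^i$. The coefficient of $x_0^e$ is $c_ex_2^e/x_1$, and on $X$ this is congruent to $c_eu$ modulo $x_0$. Hence $\varphi-1$ vanishes to order at least $e+1$ along $H=X\cap\{x_0=0\}$. The section
\[
2Q\,dP-mP\,dQ=PQ\,\frac{d\varphi}{\varphi}
\]
of $\Omega^1_X(2e+1)$ is therefore divisible by $x_0^e$. So $\deg\F\leq e-1$.

Suppose that $\F$ extends, and let $\tilde\varphi$ be given by Lemma \ref{L:sub}(2). Every hypersurface of $\Pj^4$ meets $X\setminus\sing(\F)$. So all the zeros of $\tilde\varphi$ have even order, and its polar divisor is $m$ times a quadric that cuts $\{Q=0\}$ on $X$. Since $e\geq3$, this quadric is $Q$. Thus $\tilde\varphi=\tilde P^2/Q^m$ for a polynomial $\tilde P$.

Likewise, $\tilde P^2-Q^m$ vanishes to order at least $e+1$ along an irreducible hypersurface containing $H$. That hypersurface has degree at most $(4e-2)/(e+1)<e$, so it is $\{x_0=0\}$. It follows that $\pm\tilde P\equiv Q^{m/2}$ modulo $x_0^{e+1}$ in $\C[x_0,\dots,x_4,x_1^{-1}]$. This is impossible, because $c_ex_2^e/x_1$ is not a polynomial.

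Let $e=3$. Foliations of degree at most one on a smooth cubic threefold extend, by \cite{Fig} and \cite[Theorem 5.5]{FKLM}. So $\deg\F=2$. Every member of the sets \eqref{E:six} extends. For the logarithmic sets this is Lemma \ref{L:closed}. For the other two, note that every linear projection from $X$ to $\Pj^2$ or $\Pj^3$ is dominant, so a limit of linear pullbacks is again a linear pullback. Hence $\F$ belongs to none of these sets.
\end{proof}

\end{document}
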